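\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}


\begin{document}
\title[Beyond the Boussinesq approximation]
{Global well-posedness beyond the Boussinesq approximation for heat-conducting ideal fluids with axisymmetric data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness for the three-dimensional zero Mach number system, which describes an inviscid heat-conducting fluid of variable density. The data are axisymmetric without swirl and of arbitrary size in the Boussinesq scaling, the gravity field decays at infinity, and the Boussinesq parameter is small. For the limiting Euler--Boussinesq system with uniform gravity, we replace the known iterated exponential bounds by a bound on $\omega/r$ which is uniform in time and a bound $t^{3/2}$ on the vorticity.
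\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A slowly moving gas which conducts heat but has no viscosity is described by the zero Mach number system
\begin{equation}\label{ZM}
\left\{\begin{array}{l}
\partial_t\varrho+\dv(\varrho w)=0,\qquad (t,x)\in\RR_+\times\RR^3,\\
\varrho(\partial_tw+w\cdot\nabla w)+\nabla P=-\eps^{-1}\varrho\nabla\Phi,\\
\dv\big(w+\varrho^{-1}\kappa(\varrho)\nabla\varrho\big)=0.
\end{array}\right.
\end{equation}
The unknowns are the density $\varrho$, the velocity $w$ and the pressure $P$. The gravitational potential is $\eps^{-1}\Phi$. The conductivity $\kappa$ is any smooth positive function, normalized by $\kappa(1)=1$. This system is the low Mach number limit of the compressible equations \cite{Alazard}, and it also models a mixture of two liquids which diffuse into each other \cite{BSV,FL2}.

In the Boussinesq scaling the density variations are of size $\eps$. We set
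$$
\varrho=1-\eps\rho,\qquad \sigma=\int_1^\varrho\frac{\kappa(s)}s\,ds,\qquad v=w+\nabla\sigma,\qquad p=P+\eps^{-1}\Phi,
$$
and we call $\rho$ the temperature. Then \eqref{ZM} is equivalent to
\begin{equation}\label{main}
\left\{\begin{array}{l}
\varrho(\partial_tw+w\cdot\nabla w)+\nabla p=\rho\nabla\Phi,\qquad w=v-\nabla\sigma,\\
\partial_t\rho+v\cdot\nabla\rho-\dv(\kappa(\varrho)\nabla\rho)=0,\\
\dv v=0,\qquad (v,\rho)_{|t=0}=(v_0,\rho_0).
\end{array}\right.
\end{equation}
The Boussinesq approximation consists in putting $\eps=0$ in \eqref{main}. For the uniform gravity $\Phi=z$ it gives the Euler--Boussinesq system
\begin{equation}\label{EB}
\partial_tv+v\cdot\nabla v+\nabla p=\rho e_z,\qquad \partial_t\rho+v\cdot\nabla\rho-\Delta\rho=0,\qquad \dv v=0.
\end{equation}

These systems contain the Euler equation, whose smooth solutions can blow up \cite{OpenAI}, even when they are axisymmetric \cite{Swirl}. The natural class for a global theory is that of axisymmetric flows without swirl. In cylindrical coordinates this means
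$$
v=v^r(t,r,z)e_r+v^z(t,r,z)e_z,\qquad \omega:=\curl v=\omega_\theta e_\theta .
$$
When the density is constant, $\zeta=\omega_\theta/r$ is transported by the flow, and smooth solutions are global \cite{Lady,UY}. Hmidi and Rousset \cite{HR} extended this theorem to \eqref{EB}, by diagonalizing the system satisfied by $(\zeta,\rho)$ and estimating a commutator. Critical regularity was then treated in \cite{Sulaiman}, and horizontal dissipation in \cite{MZ}.

Much less is known when the density is kept in the inertia. Local well-posedness for \eqref{ZM} was established by Beir\~ao da Veiga, Serapioni and Valli \cite{BSV} and by Fanelli and Liao \cite{FL1,FL2}. In \cite{FL2} the global problem is stated as open, and the lifespan of planar flows is bounded from below by a double logarithm of the inverse of the density contrast. Without heat conduction the symmetry is not enough: Chen, Deng, Luo and Yin \cite{CDLY} recently constructed smooth axisymmetric solutions without swirl of the density-dependent Euler equations which blow up in finite time.

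It is therefore natural to ask whether the regularity found in \cite{HR} belongs to the heat-conducting fluid itself, or only to its Boussinesq approximation. Our main result shows that it persists for small positive $\eps$. We write $\jt=1+t$.

\begin{Theo}\label{thm1}
Let $m\ge5$ be an integer and $100\le q<\infty$. Let $v_0\in H^m$ be divergence free and axisymmetric without swirl. Let $\rho_0\in H^{m+1}\cap L^1$ and $\Phi$ be axisymmetric, with $\nabla\Phi\in H^m$. There exist $\eps_0>0$ and $C_0$, depending only on $q$, $\kappa$ and the norms $\|v_0\|_{H^5}$, $\|\rho_0\|_{H^6\cap L^1}$, $\|\nabla\Phi\|_{H^5}$, such that for $0\le\eps\le\eps_0$ the system \eqref{main} has a unique global solution
$$
v\in\mathcal C(\RR_+;H^m),\qquad \rho\in\mathcal C(\RR_+;H^{m+1})\cap L^2_{\rm loc}(\RR_+;H^{m+2}).
$$
With $\nu=\frac q{3q-4}$, it satisfies for all $t\ge0$
\begin{gather*}
\|v(t)\|_{L^2}+\|\zeta(t)\|_{L^q}\le C_0,\qquad \|\rho(t)\|_{W^{1,\infty}}\le C_0\jt^{-\frac32},\\
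\|v(t)\|_{L^\infty}\le C_0\jt^{\nu},\qquad \|\omega(t)\|_{L^q}\le C_0\jt^{1+\nu}.
\end{gather*}
\end{Theo}

To our knowledge, this is the first global existence result for large three-dimensional solutions of \eqref{ZM}. The method also gives new information on \eqref{EB}. The bounds of \cite{HR} for $\zeta$, for $\omega$ and for the Sobolev norms are towers of two, four and six exponentials.

\begin{Theo}\label{thm2}
Let $(v_0,\rho_0)$ be as in Theorem \ref{thm1}. Then \eqref{EB} has a unique global solution in the same class, and for all $t\ge0$
\begin{gather*}
\|\zeta(t)\|_{L^\infty}\le C_0,\qquad \|v(t)\|_{L^\infty}\le C_0\jt^{\frac12},\\
\|\omega(t)\|_{L^2}\le C_0\jt^{\frac54},\qquad \|\omega(t)\|_{L^\infty}\le C_0\jt^{\frac32}.
\end{gather*}
Moreover $\|v(t)\|_{H^m}\le\exp\exp(C_m\jt^{5/2})$, where $C_m$ depends on $m$ and on the data.
\end{Theo}

Some comments are in order.

\begin{Rema}
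No smallness is imposed on $v_0$, $\rho_0$ or $\Phi$. The Sobolev bounds in our proof are uniform in $\eps$ on bounded time intervals. By compactness and uniqueness, the solutions therefore converge as $\eps\to0$ to the solution of the Boussinesq system with potential $\Phi$.
\end{Rema}

\begin{Rema}
The exponent $1+\nu$ tends to $\frac43$ as $q\to\infty$. For the Euler equation, $t^{4/3}$ is the rate conjectured by Childress \cite{Childress} and proved as an upper bound by Lim and Jeong \cite{LJ}, see also \cite{SWZ}. It is attained by vortex patches, according to recent work of del Pino, Juneman, Musso and Wei, see \cite{Colliding} and the account in \cite{Ega}. We do not know whether the exponent $\frac32$ in Theorem \ref{thm2} is optimal. That theorem needs no moment of $\rho_0$, but it asks for more regularity than \cite{HR} and for $\rho_0\in L^1$. Some restriction is necessary, since $\|\omega\|_{L^\infty}$ can grow exponentially when $\zeta$ is unbounded \cite{Ega}.
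\end{Rema}

\begin{Rema}
Theorem \ref{thm1} does not settle the whole problem. It says nothing about large density contrasts, and it does not cover uniform gravity in the whole space when $\eps>0$. In the latter case the energy bound grows like $t^{1/2}$, as for viscous fluids \cite{BS}, and our argument does not close. The hypothesis on $\Phi$ allows the Newtonian field of a smooth bounded body, which is the usual setting for the Boussinesq limit in unbounded domains \cite{FS}. It also allows fields that are uniform on any prescribed bounded set.
\end{Rema}

Let us explain the proof. If $A=\partial_tw+w\cdot\nabla w$ is the acceleration, then
\begin{equation}\label{zeta}
(\partial_t+w\cdot\nabla)\frac\zeta\varrho=\frac S{\varrho^2},\qquad S=\partial_z\rho\,\frac{g^r}r-\frac{\partial_r\rho}r\,g^z,\qquad g=\nabla\Phi+\eps A .
\end{equation}
Thus the fluid feels its own acceleration as an additional gravity, and the vorticity equation is no longer linear in $\omega$. The temperature decays like $t^{-3/2}$ for any divergence free drift. But vortex stretching allows $\omega$ to be of size $t^{4/3}$, $v$ of size $t^{1/3}$, and hence $A$ of size $t^{5/3}$. The smallness of $\eps$ is useless for large times unless $S$ is integrable in time. This will follow from three facts.

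First, $A$ can be large only far from the axis. We show in Proposition \ref{accel} that $A^r/r$ and $A^z/(1+r)$ are controlled by $\|v\|_{L^\infty}\|\zeta\|_{L^q}$, which is about $t^{1/3}$.

Second, $\nabla\rho$ and $\partial_r\rho/r$ decay as fast as $\rho$. The usual parabolic estimate would cost a factor $\|v\|_{L^\infty}$ and give $S\sim t^{-5/6}$, which is not integrable. However, the energy bound forces the fast fluid to lie in thin rings. The velocity then satisfies a subcritical Morrey bound uniformly in time, and nothing is lost (Proposition \ref{grad}). We obtain $S\sim t^{-7/6}$. The constant in this estimate is sublinear in $\|\zeta\|_{L^q}$. This is why the buoyancy may be large, and why we need no diagonalization.

Third, $\nabla A$ contains four derivatives of the density, whereas $v\in W^{1,q}$ gives only three. We avoid this loss by keeping the derivative $\partial_t\rho$ intact and applying maximal regularity to the equation it satisfies.

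Section \ref{secprel} contains the notations, pointwise estimates of the velocity and some identities. The gradient of the temperature is estimated in Section \ref{secgrad}. The a priori estimates for \eqref{main} are proved in Section \ref{secapriori}, and the two theorems in Section \ref{secproof}. The local theory is recalled in the appendix.

\section{Preliminaries}\label{secprel}

\subsection{Notations and classical estimates}
We denote by $C$ a constant depending only on $q$ and $\kappa$, and by $C_0$ a constant which may also depend on the three norms listed in Theorem \ref{thm1}. They never depend on $t$ or $\eps$. The Leray projector is $\PP$, and $\QQ={\rm Id}-\PP$. For a ball $B$ we put $[F]_{p,B}=|B|^{-1/p}\|F\|_{L^p(B)}$. We also set
$$
\|F\|_{q,t}=\|F\|_{L^q((t-1)_+,t;L^q(\RR^3))}.
$$

A vector field is called \emph{poloidal} if it is axisymmetric without swirl. Equivalently, it is invariant under the rotations about the axis and the reflections in planes containing the axis. This property is preserved by $\PP$. For such a field $F^r/r=e_\theta\cdot(e_\theta\cdot\nabla)F$, and $e_\theta$ does not depend on $(r,z)$. Hence
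\begin{equation}\label{axis}
|F^r/r|\le|\nabla F|,\qquad |\nabla(F^r/r)|\le C|\nabla^2F|.
\end{equation}
This applies in particular to gradients of axisymmetric functions.

If $v$ is divergence free, $3<p<\infty$, and $B$ has radius $\ell$, interior elliptic regularity gives
\begin{equation}\label{divcurl}
\|v\|_{L^\infty(B)}+\ell\,[\nabla v]_{p,B}\le C_p\big(\ell\,[\omega]_{p,2B}+[v]_{2,2B}\big).
\end{equation}
A ball $B(x,\ell)$ has at least $c(r+\ell)/\ell$ disjoint images under rotations about the axis, where $r=r(x)$. Therefore, if $|F|$ is axisymmetric,
\begin{equation}\label{cover}
[F]_{p,B(x,\ell)}\le C\big(\ell^2(r+\ell)\big)^{-\frac1p}\|F\|_{L^p},\qquad 1\le p\le\infty .
\end{equation}

We use three standard consequences of the $L^p$ theory of the heat equation \cite{LSU}. Let $Q_\ell=(-\ell^2,0)\times B(0,\ell)$ and $5<q<\infty$.
\begin{enumerate}
\item[(P1)] If $\partial_tF+u\cdot\nabla F-\Delta F=H$ and $|u|\le M$ in $Q_1$, then
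$$\|\nabla F\|_{L^\infty(Q_{1/2})}\le C_M\big(\|F\|_{L^\infty(Q_1)}+\|H\|_{L^{100}(Q_1)}\big).$$
\item[(P2)] If $\partial_tF-\Delta F=H$ in $(0,t)\times\RR^3$, then
$$\|(\partial_tF,\nabla F,\nabla^2F)\|_{q,t}\le C\|(F,H)\|_{L^q((t-2)_+,t;L^q)}+C\mathbf 1_{t\le2}\|F(0)\|_{W^{2,q}}.$$
\item[(P3)] For $0<\ell\le1$, with the $L^q$ norms taken on $(t-1,t)\times\RR^3$,
$$\|\nabla F(t)\|_{L^\infty}\le C\ell^{-\frac5q}\|\nabla F\|_{L^q}+C\ell^{1-\frac5q}\|(\partial_tF,\nabla^2F)\|_{L^q}.$$
\end{enumerate}

We always assume that $\eps\le\eps_1$, where $\eps_1\le1$ is so small that
\begin{equation}\label{eps1}
|\varrho-1|\le\tfrac14,\qquad|\kappa(\varrho)-1|\le\tfrac14,\qquad \eps\|\rho\|_{L^\infty}\|\PP\|_{\mathcal L(L^q)}\le\tfrac12 .
\end{equation}
By the maximum principle this is a condition on $\|\rho_0\|_{L^\infty}$ only. A divergence free drift does not appear in the $L^p$ energy identities, so the argument of Nash \cite{Nash} applies. It gives, independently of $v$,
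\begin{equation}\label{nash}
\|\rho(t)\|_{L^p}\le C_0\jt^{-\frac32(1-\frac1p)}\quad(1\le p\le\infty),\qquad \|\nabla\rho\|_{L^2_tL^2}\le C_0 .
\end{equation}

\subsection{Pointwise estimates of the velocity}
Let $100\le q\le\infty$ and $E,Z\ge1$. We define a length $L$ and a speed $U$ by
$$
U=EL^{-\frac32}=ZL^{2-\frac3q}.
$$
Then $U=E^{1-\lambda}Z^\lambda$ with $\lambda=3/(7-6/q)<4/9$. Since $L\le E$ and $UL=EL^{-1/2}$, we have
\begin{equation}\label{UL}
U\ge1,\qquad UL\ge1,\qquad L\le E,\qquad U^2\le E^2Z^{\frac89}.
\end{equation}
We also put $\gamma=\frac1{4(1-1/q)}$ and $\mu=\frac{2\gamma}{1+2\gamma}<\frac12$. The idea of balancing the energy against $\zeta$, as in part (1) below, comes from \cite{Childress,LJ,SWZ}.

\begin{lem}\label{velocity}
Let $v$ be poloidal and divergence free, with $\|v\|_{L^2}\le E$ and $\|\zeta\|_{L^q}\le Z$. Then
\begin{enumerate}
\item $|v(x)|\le CU\big(1+\min\big(r,\|\omega\|_{L^q}/Z\big)/L\big)^\gamma$ for every $x$;
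\item $[\nabla v]_{100,B(x,L)}\le CU/L$ if $r\le L$;
\item $[v]_{1,B(x,\ell)}\le CU(L/\ell)^\mu$ for every $x$ and $0<\ell\le L$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $v$ by $U^{-1}v(L\,\cdot)$, we may assume that $E=Z=U=L=1$. For $r\le1$, all three statements follow from \eqref{divcurl} on $B(x,1)$.

Let $r\ge1$, $0<\ell\le1$ and $R=\min(r,1+\|\omega\|_{L^q})$. On $B(x,2\ell)$ we have $|\omega|\le3r|\zeta|$. Thus \eqref{divcurl} and \eqref{cover} give
$$
|v(x)|\le C\ell(\ell^2r)^{-\frac1q}R+C\ell^{-1}r^{-\frac12}\le C\ell^{1-\frac2q}R^{1-\frac1q}+C\ell^{-1}R^{-\frac12}.
$$
For $\ell=R^{-1/2-\gamma}$ both terms are equal to $CR^\gamma$, which proves (1). By (1), by \eqref{cover} with $p=2$, and since $\gamma(1-\mu)=\mu/2$,
$$
[v]_{1,B(x,\ell)}\le C\min\big(r^\gamma,\ell^{-1}r^{-\frac12}\big)\le Cr^{\gamma(1-\mu)}\big(\ell^{-1}r^{-\frac12}\big)^\mu=C\ell^{-\mu}.\qedhere
$$
\end{proof}

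\subsection{Some algebraic identities}
Let $D_t=\partial_t+w\cdot\nabla$ and $a=\int_1^\varrho\kappa(s)\,ds$, so that $\varrho\nabla\sigma=\nabla a$. The conservation of mass gives $\varrho D_t\nabla\sigma=\nabla\partial_ta+\sum_j\partial_j(w^j\nabla a)$. As in \cite{FL1,FL2}, the momentum equation becomes
\begin{equation}\label{veq}
\varrho D_tv+\nabla\pi=w\cdot\nabla\nabla a-\Delta\sigma\,\nabla a+\rho\nabla\Phi,\qquad \pi=p-\partial_ta .
\end{equation}
In terms of $A=D_tw$ and $g=\nabla\Phi+\eps A$, it can also be written
\begin{equation}\label{Aeq}
A+\nabla p=\rho g,\qquad\text{whence}\qquad \curl A=\varrho^{-1}\nabla\rho\times g .
\end{equation}
Now $\curl A=\partial_t\omega+\curl(\omega\times w)$. Moreover, for every poloidal field $u$,
\begin{equation}\label{lamb}
\curl(\omega\times u)=r\dv(\zeta u)\,e_\theta .
\end{equation}
Since $\partial_t\zeta+\dv(\zeta w)=\varrho D_t(\zeta/\varrho)$, this proves \eqref{zeta}.

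In the rest of this subsection $100\le q<\infty$. For a poloidal field $F$ we set
$$
\cN(F)=\|F^r/r\|_{L^q}+\|F^z/(1+r)\|_{L^q}.
$$
By \eqref{axis}, $\cN(F)\le C\|F\|_{W^{1,q}}$. The source term in \eqref{zeta} satisfies
\begin{equation}\label{Sbound}
\|S\|_{L^q}\le\big(\|\nabla\rho\|_{L^\infty}+\|\partial_r\rho/r\|_{L^\infty}\big)\cN(g).
\end{equation}
The next identity is the vector form of the formulas for $v^1$ and $v^3$ in \cite[Section 3]{HR}.

\begin{lem}\label{BS}
Let $V\in L^2$ and $G\in L^2\cap L^q$ be poloidal, with $\dv V=0$ and $\curl V=r(\dv G)e_\theta$. Let $\chi=\Delta^{-1}\dv G$. Then
\begin{equation}\label{BSid}
V=re_\theta\times\nabla\chi-2\nabla\partial_z\Delta^{-1}\chi,
\end{equation}
and $\cN(V)\le C\big(\|G\|_{L^q}+\|G\|_{L^{3q/(q+3)}}\big)$.
\end{lem}

\begin{proof}
We have $\chi\in L^6$ and $\nabla\chi\in L^2$. The field $re_\theta$ generates the rotations about the axis, so it commutes with $\nabla\chi$. It follows that
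$$
\curl(re_\theta\times\nabla\chi)=r\Delta\chi\,e_\theta,\qquad \dv(re_\theta\times\nabla\chi)=2\partial_z\chi .
$$
The difference between the two sides of \eqref{BSid} is therefore harmonic. Its product with $(1+r)^{-1}$ belongs to $L^2+L^6$. Hence it is a polynomial, and this polynomial is zero.

The first term in \eqref{BSid} is bounded pointwise by $r|\nabla\chi|$. The second is bounded in $W^{1,q}$ by $C\|\chi\|_{W^{1,q}}$. Thus $\cN(V)\le C\|\chi\|_{W^{1,q}}$, and we conclude with the Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities.
\end{proof}

We can now estimate the acceleration of an Euler flow without using any norm of $\omega$.

\begin{lem}\label{euleracc}
Let $v\in H^5$ be poloidal and divergence free, $b=v^r/r$ and $Y=\|v\|_{L^2}+\|\zeta\|_{L^q}$. Then
$$
\|b\|_{W^{1,q}}\le CY,\qquad \cN\big(\QQ(v\cdot\nabla v)\big)\le CY\big(Y+\|v\|_{L^\infty}\big).
$$
\end{lem}

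\begin{proof}
We first recover an estimate of Miao and Zheng \cite{MZ}. Apply \eqref{BSid} to $V=\partial_zv$ and $G=\zeta e_z$, and take the radial component. With $\chi=\partial_z\Delta^{-1}\zeta$, we find that $b$ and
$$
\chi-2\sum_{i,j}e_\theta^ie_\theta^j\,\partial_i\partial_j\Delta^{-1}\chi
$$
have the same derivative in $z$. Both belong to $L^6$, so they are equal. Differentiating in $r$ and $z$ gives $\|\nabla b\|_{L^q}\le C\|\zeta\|_{L^q}$.

Next we use \eqref{divcurl} with $p=q$ on a lattice of unit balls. Dividing by $1+r$ and summing the $q$-th powers, we get
\begin{equation}\label{weighted}
\big\|(1+r)^{-1}(|v|+|\nabla v|)\big\|_{L^q}\le CY.
\end{equation}
Since $|b|\le\min(|\nabla v|,|v|/r)$, this yields $\|b\|_{W^{1,q}}\le CY$, and then $\|b\|_{L^\infty}\le CY$.

The field $v\cdot\nabla v$ has radial component $r(v\cdot\nabla b+b^2)$ and vertical component $v\cdot\nabla v^z$. The estimates of $b$ and \eqref{weighted} give $\cN(v\cdot\nabla v)\le CY(Y+\|v\|_{L^\infty})$. Finally, by \eqref{lamb}, Lemma \ref{BS} applies to $V=\PP(v\cdot\nabla v)$ with $G=\zeta v$. Hence
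$$
\cN\big(\PP(v\cdot\nabla v)\big)\le C\|\zeta\|_{L^q}\big(\|v\|_{L^\infty}+\|v\|_{L^3}\big)\le CY\big(Y+\|v\|_{L^\infty}\big).\qedhere
$$
\end{proof}

\section{Gradient estimates for the temperature}\label{secgrad}

From now on $(v,\rho)$ is the axisymmetric solution without swirl given by Proposition \ref{local}, and $T$ is smaller than its lifespan $T^*$. We write the temperature equation as
\begin{equation}\label{heat}
\partial_t\rho+v\cdot\nabla\rho-\Delta\rho=f,\qquad f=\dv\big((\kappa(\varrho)-1)\nabla\rho\big).
\end{equation}
Note that $f=0$ when $\eps=0$. The point of the following result is that neither $\|v\|_{L^\infty}$ nor any norm of $\omega$ appears in it.

\begin{prop}\label{grad}
Let $100\le q\le\infty$ and $E,Z\ge1$. Assume that for $0\le t\le T$ we have $\|v(t)\|_{L^2}\le E$, $\|\zeta(t)\|_{L^q}\le Z$ and
\begin{equation}\label{Hf}
\|f(t)\|_{L^\infty}+\|f\|_{q,t}+\|\nabla f\|_{q,t}\le\jt^{-\frac32}.
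\end{equation}
Then, for $0\le t\le T$,
$$
\|\partial_r\rho(t)/r\|_{L^\infty}\le C_0U^2\jt^{-\frac32},\qquad \|\nabla\rho(t)\|_{L^\infty}\le C_0EU^2\jt^{-\frac32}.
$$
\end{prop}

\begin{proof}
For negative times we set $\rho=\rho_0$, $v=0$ and $f=-\Delta\rho_0$, so that the first equation in \eqref{heat} still holds. Fix $t\in[0,T]$. By \eqref{nash} and \eqref{Hf}, the norms $\|\rho\|_{L^\infty}$, $\|f\|_{L^\infty}$ and $\|\nabla f\|_{L^q}$ on $(t-1,t)\times\RR^3$ are bounded by $\delta=C_0\jt^{-3/2}$.

$\bullet$ {\it Estimate of $\partial_r\rho/r$.} Let $0<\ell\le1$, and suppose that $\ell|v|\le C$ in $(t,x)+Q_\ell$. After a parabolic rescaling, (P1) gives
\begin{equation}\label{loc1}
\ell|\nabla\rho|\le C\delta\quad\text{in }(t,x)+Q_{\ell/2}.
\end{equation}
Suppose in addition that $\ell^2[\nabla v]_{100,B(x,\ell)}\le C$ at all times $s\le t$. The derivative $\partial_j\rho$ solves the same equation with source $\partial_jf-\partial_jv\cdot\nabla\rho$. We apply (P1) to it on $(t,x)+Q_{\ell/2}$. Using \eqref{loc1} and $\ell^{3-5/q}\le1$, we obtain
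\begin{equation}\label{loc2}
\ell^2|\nabla^2\rho(t,x)|\le C\delta .
\end{equation}

If $r\le1/U$, we take $\ell=1/U$, which is at most $\min(1,L)$ by \eqref{UL}. Lemma \ref{velocity} gives $\ell|v|\le C$ on $B(x,\ell)$ and
$$
\ell^2[\nabla v]_{100,B(x,\ell)}\le C\ell^2(L/\ell)^{\frac3{100}}\,U/L=C(\ell/L)^{\frac{97}{100}}\le C .
$$
Thus $|\partial_r\rho/r|\le CU^2\delta$ by \eqref{axis} and \eqref{loc2}.

If $r\ge1/U$, we take $\ell^{-1}=U(1+r/L)$. Again $\ell|v|\le C$ on $B(x,\ell)$, and \eqref{loc1} gives
$$
|\nabla\rho|/r\le C\delta\,(U/r+U/L)\le CU^2\delta .
$$

$\bullet$ {\it Estimate of $\nabla\rho$.} Let $\ell=c/(U^2L)$, where $c\in(0,1)$ will be fixed below. By \eqref{UL}, $\ell\le\min(1,L)$. For $0<\tau\le\ell^2$ we cover $\RR^3$ by balls of radius $\sqrt\tau$. The Gaussian decay of the heat kernel and Lemma \ref{velocity}(3) give
$$
\|\nabla e^{\tau\Delta}(v\cdot F)\|_{L^\infty}\le C\tau^{-\frac12}\sup_y\,[v]_{1,B(y,\sqrt\tau)}\|F\|_{L^\infty}\le CUL^\mu\tau^{-\frac{1+\mu}2}\|F\|_{L^\infty}.
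$$
Let $t_0=t-\ell^2$ and $M=\sup_{t_0<s\le t}(s-t_0)^{1/2}\|\nabla\rho(s)\|_{L^\infty}$, which is finite. Duhamel's formula starting from $t_0$ yields
$$
M\le C\delta+CUL^\mu\ell^{1-\mu}M=C\delta+Cc^{1-\mu}(UL)^{2\mu-1}M .
$$
Since $\mu<\frac12$ and $UL\ge1$, the last term is absorbed if $c$ is a small constant. Therefore $\|\nabla\rho(t)\|_{L^\infty}\le C\delta/\ell\le CU^2L\delta$, and it remains to use $L\le E$.
\end{proof}

\section{A priori estimates}\label{secapriori}

In this section $100\le q<\infty$ and $\nabla\Phi\in H^m$. Note that
$$
\tfrac13<\nu<0.34,\qquad \gamma(1+\nu)=\nu .
$$
Let $E,Z,W\ge1$ be constants to be chosen. We assume that for $0\le t\le T$
\begin{gather}
\|v(t)\|_{L^2}\le E,\qquad\|\zeta(t)\|_{L^q}\le Z,\qquad\|\omega(t)\|_{L^q}\le W\jt^{1+\nu},\label{B1}\\
\|f(t)\|_{L^\infty}+\|f\|_{q,t}+\|\nabla f\|_{q,t}\le\jt^{-\frac32},\qquad\|\partial_tf\|_{q,t}\le1.\label{B2}
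\end{gather}
Our goal is to improve all these bounds by a factor $\frac12$.

The order in which the constants are chosen matters. We write $C_1$ for a constant depending on $C_0,E,Z$, and $C_*$ for a constant depending also on $W$. None of them depends on $T$ or $\eps$. The notation $F=\cO(\beta)$ means that
$$
\|F\|_{q,t}\le C_*\jt^\beta\qquad\text{for all }t\in[0,T].
$$
Lemma \ref{velocity}(1), the Calder\'on--Zygmund inequality and Proposition \ref{grad} give
\begin{equation}\label{basic}
\|v\|_{L^\infty}\le C_1W^\gamma\jt^\nu,\qquad\|\nabla v\|_{L^q}\le C_*\jt^{1.34},\qquad\|\rho\|_{W^{1,\infty}}\le C_1\jt^{-1.5}.
\end{equation}

\subsection{Higher derivatives of the temperature}

\begin{prop}\label{higher}
Let $h=\partial_t\rho$. Under \eqref{B1} and \eqref{B2},
$$
\rho,\nabla\rho=\cO(-1.47),\qquad h,\nabla^2\rho=\cO(-1.13),\qquad\nabla h,\nabla^3\rho=\cO(-0.16),
$$
and $\|\nabla^2\rho(t)\|_{L^\infty}\le C_*\jt^{-1.08}$.
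\end{prop}

\begin{proof}
We interpolate between the $L^\infty$ bounds \eqref{basic} and the $L^2$ bounds \eqref{nash}. As $\frac32(1-\frac2q)\ge1.47$, this gives the first statement. Hence $f-v\cdot\nabla\rho=\cO(-1.13)$, and (P2) gives the second. Next,
$$
|\nabla(f-v\cdot\nabla\rho)|\le|\nabla f|+|\nabla v||\nabla\rho|+|v||\nabla^2\rho|=\cO(-0.16),
$$
and (P2) applied to $\nabla\rho$ gives the third.

Finally we apply (P3) to $\nabla\rho$, extended by $\nabla\rho_0$ for negative times, with $\ell=\jt^{-0.97}$. Both terms are bounded by $C_*\jt^{-1.13+4.85/q}\le C_*\jt^{-1.08}$.
\end{proof}

Each of $\sigma$ and $a$ has the form $\eps\Psi(\rho)$, where $\Psi(0)=0$ and the derivatives of $\Psi$ are bounded uniformly in $\eps$. By the chain rule, $\sigma$ and $a$ satisfy the bounds of $\rho$ in \eqref{basic} and Proposition \ref{higher}, with an additional factor $\eps$.

\subsection{Estimates of the acceleration}
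Since $\QQ\partial_tw=-\nabla\partial_t\sigma$ and $\PP A=\PP(\rho g)$ by \eqref{Aeq}, we have $A=A_0+A_1$ with
\begin{equation}\label{split}
A_0=\QQ(v\cdot\nabla v),\qquad A_1=\PP(\rho g)-\nabla\partial_t\sigma+\QQ N,
\end{equation}
where
$$
N=w\cdot\nabla w-v\cdot\nabla v=-v\cdot\nabla\nabla\sigma-\nabla\sigma\cdot\nabla v+\nabla\sigma\cdot\nabla\nabla\sigma .
$$

\begin{prop}\label{accel}
Under \eqref{B1} and \eqref{B2},
$$
A=\cO(1.68),\qquad\nabla^2h,\nabla^2\partial_t\sigma,\nabla^2\partial_ta=\cO(0.18),\qquad A_1,\nabla A_1=\cO(0.26),
$$
and
\begin{equation}\label{NA}
\int_{(t-1)_+}^t\cN(A(s))\,ds\le C_*\jt^{0.34}.
\end{equation}
\end{prop}

\begin{proof}
$\bullet$ {\it Estimate of $A$.} By \eqref{basic} and Proposition \ref{higher},
$$
v\cdot\nabla v=\cO(1.68),\qquad N,\ \nabla\partial_t\sigma=\cO(-0.16).
$$
By \eqref{eps1}, $\|\PP(\rho g)\|_{L^q}\le C_0+\frac12\|A\|_{L^q}$. Thus \eqref{split} gives $A=\cO(1.68)$, and the same bound holds for $g$ and for $\partial_tv=\PP(A-v\cdot\nabla v-N)$. It follows that $\rho g=\cO(0.18)$, and hence $A_1=\cO(0.18)$.

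$\bullet$ {\it Estimate of $\nabla^2h$.} We differentiate \eqref{heat} in time:
$$
\partial_th-\Delta h=\partial_tf-\partial_tv\cdot\nabla\rho-v\cdot\nabla h .
$$
The three terms on the right are $\cO(0)$, $\cO(1.68-1.5)$ and $\cO(0.34-0.16)$. Moreover $h(0)$ is bounded by $C_0$ in $H^4\subset W^{2,q}$. So (P2) gives $\nabla^2h=\cO(0.18)$. By the chain rule,
$$
|\nabla^2\partial_t\sigma|+|\nabla^2\partial_ta|\le C\big(|\nabla^2h|+|\nabla\rho||\nabla h|+|h|(|\nabla^2\rho|+|\nabla\rho|^2)\big)=\cO(0.18).
$$

$\bullet$ {\it Estimate of $\nabla A_1$.} By \eqref{Aeq}, $\curl A_1=\varrho^{-1}\nabla\rho\times g=\cO(0.18)$. Since $\dv v=0$,
$$
\dv A_1=-\Delta\partial_t\sigma-v\cdot\nabla\Delta\sigma-2\nabla v:\nabla^2\sigma+\dv(\nabla\sigma\cdot\nabla\nabla\sigma).
$$
These terms are $\cO(0.18)$, $\cO(0.34-0.16)$, $\cO(1.34-1.08)$ and $\cO(0)$. The Calder\'on--Zygmund inequality gives $\nabla A_1=\cO(0.26)$.

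Finally, $\cN(A_1)\le C\|A_1\|_{W^{1,q}}$, while $\cN(A_0)\le C_*\jt^{0.34}$ by Lemma \ref{euleracc} and \eqref{basic}. This proves \eqref{NA}.
\end{proof}

\subsection{Estimates of the energy and of the vorticity}

\begin{prop}\label{closing}
There exist $E,Z,W$ and $\eps_0>0$, depending only on the quantities listed in Theorem \ref{thm1}, such that \eqref{B1} and \eqref{B2} hold on $[0,T^*)$ whenever $\eps\le\eps_0$.
\end{prop}

\begin{proof}
Assume that \eqref{B1} and \eqref{B2} hold on $[0,T]$.

$\bullet$ {\it The source $f$.} We have $f=\Delta\Theta(\rho)$ with $\Theta'(s)=\kappa(1-\eps s)-1$. Thus $|\Theta'(\rho)|\le C\eps|\rho|$, and the next three derivatives of $\Theta$ are bounded by $C\eps$. Therefore
\begin{align*}
|f|&\le C\eps\big(|\rho||\nabla^2\rho|+|\nabla\rho|^2\big),\\
|\nabla f|&\le C\eps\big(|\rho||\nabla^3\rho|+|\nabla\rho||\nabla^2\rho|+|\nabla\rho|^3\big),\\
|\partial_tf|&\le C\eps\big(|\rho||\nabla^2h|+|\nabla\rho||\nabla h|+|h|(|\nabla^2\rho|+|\nabla\rho|^2)\big).
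\end{align*}
By \eqref{basic} and Propositions \ref{higher} and \ref{accel},
\begin{equation}\label{I0}
\|f(t)\|_{L^\infty}+\|f\|_{q,t}+\|\nabla f\|_{q,t}\le\eps C_*\jt^{-\frac32},\qquad\|\partial_tf\|_{q,t}\le\eps C_* .
\end{equation}

$\bullet$ {\it The energy.} We multiply \eqref{veq} by $v$ and use the conservation of mass. This gives
\begin{align*}
\frac d{dt}\|\sqrt\varrho\,v\|_{L^2}&\le C\big(\|w\|_{L^2}\|\nabla^2a\|_{L^\infty}+\|\Delta\sigma\|_{L^\infty}\|\nabla a\|_{L^2}+\|\rho\|_{L^\infty}\|\nabla\Phi\|_{L^2}\big)\\
&\le\eps C_*\jt^{-1.08}\big(1+\|\nabla\rho\|_{L^2}\big)+C_0\jt^{-\frac32}.
\end{align*}
The right-hand side is integrable by \eqref{nash}, and so
\begin{equation}\label{I1}
\|v(t)\|_{L^2}\le C_0+\eps C_* .
\end{equation}

$\bullet$ {\it The quantity $\zeta$.} The flow of $w$ preserves the measure $\varrho\,dx$, which is comparable to $dx$. We integrate \eqref{zeta} along this flow and use \eqref{Sbound} and Proposition \ref{grad}:
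$$
\|\zeta(t)\|_{L^q}\le C_0+C_0EU^2\int_0^t\langle s\rangle^{-\frac32}\big(\cN(\nabla\Phi)+\eps\,\cN(A(s))\big)\,ds .
$$
We split the integral into unit intervals. By \eqref{NA}, the contribution of $A$ is at most $\eps C_*\sum_{n\ge1}n^{-1.16}$. In view of \eqref{UL},
\begin{equation}\label{I2}
\|\zeta(t)\|_{L^q}\le C_0E^3Z^{\frac89}+\eps C_* .
\end{equation}

$\bullet$ {\it The vorticity.} Multiplying \eqref{zeta} by $r$, we get
$$
D_t\frac{\omega_\theta}\varrho=\frac{w^r\zeta}\varrho+\frac{rS}{\varrho^2},\qquad|rS|\le|\nabla\rho||g| .
$$
Hence
$$
\|\omega(t)\|_{L^q}\le C_0+C\int_0^t\Big(Z\|w\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}\big(\|\nabla\Phi\|_{L^q}+\eps\|A\|_{L^q}\big)\Big)ds .
$$
We use \eqref{basic}, the bound $\|\nabla\sigma\|_{L^\infty}\le\eps C_*$, and $A=\cO(1.68)$. Since $1.68-1.5<\nu$, we obtain
\begin{equation}\label{I3}
\|\omega(t)\|_{L^q}\le\big(C_1W^\gamma+\eps C_*\big)\jt^{1+\nu}.
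\end{equation}

$\bullet$ {\it Choice of the constants.} With the constants of \eqref{I1}--\eqref{I3}, we first choose $E\ge4C_0$. We then choose $Z$ such that $C_0E^3Z^{8/9}\le Z/4$, and then $W$ such that $C_1W^\gamma\le W/4$. We take each of them large enough for \eqref{B1} to be strict at $t=0$. Now $C_*$ is fixed. We choose $\eps_0\le\eps_1$ such that $\eps_0C_*\le\frac14$ and such that \eqref{B2} is strict at $t=0$. This is possible because $\|f(0)\|_{L^\infty}\le C_0\eps$.

Then \eqref{I0}--\eqref{I3} improve \eqref{B1} and \eqref{B2} by a factor $\frac12$. All the quantities involved are continuous in $t$, so these bounds hold on $[0,T^*)$.
\end{proof}

\subsection{Lipschitz bound of the velocity}

\begin{prop}\label{lip}
Let $\eps\le\eps_0$ and $T_1<\infty$. On $[0,\min(T^*,T_1))$, the norms of $v$ in $L^\infty_tW^{1,\infty}$, of $\rho$ in $L^\infty_tW^{2,\infty}$ and of $\nabla\pi$ in $L^1_tL^\infty$ are bounded in terms of $C_0$ and $T_1$.
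\end{prop}

\begin{proof}
In this proof $K$ denotes a constant depending on $C_0$ and $T_1$. The bounds for $\rho$ and for $\|v\|_{L^\infty}$ are already known. The field $A_0$ is bounded in $L^q$, and $\|\nabla A_0\|_{L^{q/2}}\le C\|\nabla v\|_{L^q}^2$. The field $A_1$ is bounded in $L^q_tW^{1,q}$. By Morrey's inequality, $A$ and $g$ are bounded in $L^1_tC^{1/2}$. Since $\nabla\partial_ta$ is bounded in $L^q_tW^{1,q}$, it follows that $\nabla\pi=\rho g-A-\nabla\partial_ta$ is bounded in $L^1_tL^\infty$.

By \eqref{Aeq} and the identity $\omega\cdot\nabla w=(w^r/r)\omega$, the vorticity solves
$$
\partial_t\omega+w\cdot\nabla\omega=\Big(b-\frac{\partial_r\sigma}r+\Delta\sigma\Big)\omega+\varrho^{-1}\nabla\rho\times g .
$$
The coefficient in parentheses is bounded in $L^q_tW^{1,q}$, by Lemma \ref{euleracc}, \eqref{axis} and Proposition \ref{higher}. Thus this coefficient and the source are both bounded in $L^1_tC^{1/2}$. Integration along the flow of $w$ gives
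$$
\|\omega(t)\|_{L^\infty}\le K,\qquad\|\omega(t)\|_{C^{1/2}}\le K\exp\Big(C\int_0^t\|\nabla w\|_{L^\infty}ds\Big).
$$
We recall the logarithmic inequality \cite{BKM,BCD}
\begin{equation}\label{log}
\|\nabla v\|_{L^\infty}\le C\|v\|_{L^2}+C\big(1+\|\omega\|_{L^\infty}\big)\log\big(e+\|\omega\|_{C^{1/2}}\big).
\end{equation}
Since $\nabla^2\sigma$ is bounded, we get $\|\nabla v(t)\|_{L^\infty}\le K+K\int_0^t\|\nabla v\|_{L^\infty}ds$. Gronwall's lemma concludes the proof.
\end{proof}

\section{Proof of the main results}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\eps_0$ be given by Proposition \ref{closing}, and consider the maximal solution of Proposition \ref{local}. If $T^*$ were finite, Proposition \ref{lip} and \eqref{tame} would show that $\|v\|_{H^m}+\|\rho\|_{H^{m+1}}$ is bounded on $[0,T^*)$. This contradicts Proposition \ref{local}, so $T^*=\infty$. The estimates of the theorem are \eqref{B1} and \eqref{basic}.
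\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Now $\eps=0$, $f=0$ and $g=e_z$. We use Lemma \ref{velocity} and Proposition \ref{grad} with $q=\infty$. In this case
$$
\gamma=\tfrac14,\qquad U=E^{\frac47}Z^{\frac37},\qquad UL^{-\frac14}=(EZ)^{\frac12}.
$$
By the energy inequality and \eqref{nash},
$$
\|v(t)\|_{L^2}\le\|v_0\|_{L^2}+\int_0^t\|\rho\|_{L^2}ds\le C_0\jt^{\frac14}=:E(t).
$$
Let $Z(t)=1+\sup_{s\le t}\|\zeta(s)\|_{L^\infty}$. We apply Proposition \ref{grad} on $[0,s]$ for each $s\le t$. Since $\partial_t\zeta+v\cdot\nabla\zeta=-\partial_r\rho/r$, we find
$$
Z(t)\le C_0+C_0Z(t)^{\frac67}\int_0^t\langle s\rangle^{\frac27-\frac32}ds\le C_0Z(t)^{\frac67}.
$$
Hence $Z(t)\le C_0$. Proposition \ref{grad} then gives $\|\nabla\rho(t)\|_{L^\infty}\le C_0\jt^{\frac14+\frac27-\frac32}\le C_0$.

Let $\Omega(t)=\sup_{s\le t}\|\omega(s)\|_{L^\infty}$. By Lemma \ref{velocity}(1),
$$
\|v(t)\|_{L^\infty}\le C_0\big(\jt^{\frac17}+\jt^{\frac18}\Omega(t)^{\frac14}\big).
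$$
The equation $\partial_t\omega_\theta+v\cdot\nabla\omega_\theta=v^r\zeta-\partial_r\rho$ therefore yields
$$
\Omega(t)\le C_0\big(\jt^{\frac87}+\jt^{\frac98}\Omega(t)^{\frac14}\big).
$$
Thus $\Omega(t)\le C_0\jt^{3/2}$ and $\|v(t)\|_{L^\infty}\le C_0\jt^{1/2}$. The same equation and \eqref{nash} give
$$
\|\omega(t)\|_{L^2}\le C_0+\int_0^t\big(C_0\|v\|_{L^2}+\|\nabla\rho\|_{L^2}\big)ds\le C_0\jt^{\frac54}.
$$

Finally, let $X=\|v\|_{H^m}^2+\|\rho\|_{H^{m+1}}^2$. The usual energy estimates for \eqref{EB}, combined with \eqref{log}, give
$$
X'\le C_m\big(1+\|\nabla v\|_{L^\infty}+\|v\|_{L^\infty}^2+\|\nabla\rho\|_{L^\infty}^2\big)X\le C_m\jt^{\frac32}X\log(e+X).
$$
This proves the last estimate of the theorem, and shows that the solution is global.
\end{proof}

\appendix

\section{Local theory}

The local well-posedness of \eqref{ZM} is known \cite{BSV,FL1,FL2}. The force $\rho\nabla\Phi$ is a term of order zero and does not affect the construction. We record the statement in the spaces used above, together with the estimates on which it rests.

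\begin{prop}\label{local}
Let $m\ge5$ and $0\le\eps\le\eps_1$, and suppose that $\nabla\Phi\in H^m$ or $\nabla\Phi=e_z$. Let $v_0\in H^m$ be divergence free and $\rho_0\in H^{m+1}$. Then \eqref{main} has a unique maximal solution
$$
v\in\mathcal C([0,T^*);H^m),\qquad\rho\in\mathcal C([0,T^*);H^{m+1})\cap L^2_{\rm loc}([0,T^*);H^{m+2}),
$$
with $\nabla\pi\in L^2_{\rm loc}([0,T^*);H^m)$. The quantity $X=\|v\|_{H^m}^2+\|\rho\|_{H^{m+1}}^2$ is unbounded if $T^*<\infty$. It satisfies
\begin{equation}\label{tame}
X'\le\Lambda\,\big(1+\|\nabla\pi\|_{L^\infty}\big)X,
\end{equation}
where $\Lambda$ is an increasing function of $\|v\|_{W^{1,\infty}}+\|\rho\|_{W^{2,\infty}}$, which depends on $m,\kappa,\Phi$ but not on $\eps$. If $\rho_0$ and $\Phi$ are axisymmetric and $v_0$ is poloidal, the solution keeps this symmetry.
\end{prop}

\begin{proof}
We use the standard product, composition and commutator estimates in $H^m$ \cite{BCD}, and we let $\Lambda$ change from line to line. In the $H^{m+1}$ estimate for $\rho$ we integrate the drift term by parts once. Since $\|v\cdot\nabla\rho\|_{H^m}\le\Lambda X^{1/2}$, we get
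\begin{equation}\label{rhoH}
\frac d{dt}\|\rho\|_{H^{m+1}}^2+\|\rho\|_{H^{m+2}}^2\le\Lambda X .
\end{equation}
Dividing \eqref{veq} by $\varrho$ gives
$$
\partial_tv+w\cdot\nabla v+\varrho^{-1}\nabla\pi=F,\qquad\|F\|_{H^m}\le\Lambda\big(X^{\frac12}+\|\rho\|_{H^{m+2}}\big).
$$
Hence
$$
\nabla\pi=\QQ\big((1-\varrho^{-1})\nabla\pi\big)+\QQ F-\QQ(w\cdot\nabla v).
$$
Since $\dv(w\cdot\nabla v)=\sum_{i,j}\partial_iw^j\partial_jv^i$, the last term is bounded in $H^m$ by $\Lambda X^{1/2}$. Since $|1-\varrho^{-1}|\le\frac13$, the first term can be absorbed in $L^2$. After applying $m$ derivatives it can be absorbed again, up to a commutator bounded by
$$
\Lambda\big(\|\nabla\pi\|_{H^{m-1}}+\|\nabla\pi\|_{L^\infty}\|\rho\|_{H^m}\big).
$$
Interpolating $H^{m-1}$ between $L^2$ and $H^m$, we obtain
$$
\|\nabla\pi\|_{H^m}+\|\varrho^{-1}\nabla\pi\|_{H^m}\le\Lambda\Big(\|\rho\|_{H^{m+2}}+\big(1+\|\nabla\pi\|_{L^\infty}\big)X^{\frac12}\Big).
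$$
We insert this into the $H^m$ estimate for the transport equation of $v$ and add \eqref{rhoH}. Young's inequality absorbs $\|\rho\|_{H^{m+2}}$, and \eqref{tame} follows.

The same pressure estimate in $H^2$ bounds $\|\nabla\pi\|_{L^\infty}$ by a function of $X$. So \eqref{tame} closes on a time interval which depends only on $X(0)$. The difference of two solutions satisfies a linear Gronwall inequality in $L^2\times H^1$, in which the second derivatives of the temperature difference are absorbed by the dissipation. Existence, uniqueness and the blow-up criterion then follow by the usual iteration scheme, as in \cite{FL1,FL2}. The symmetry is preserved by uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alazard} T. Alazard, {\it Low Mach number limit of the full Navier--Stokes equations}, Arch. Ration. Mech. Anal. 180 (2006), 1--73.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

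\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, {\it Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{BSV} H. Beir\~ao da Veiga, R. Serapioni, A. Valli, {\it On the motion of non-homogeneous fluids in the presence of diffusion}, J. Math. Anal. Appl. 85 (1982), 179--191.

\bibitem{BS} L. Brandolese, M. E. Schonbek, {\it Large time decay and growth for solutions of a viscous Boussinesq system}, Trans. Amer. Math. Soc. 364 (2012), 5057--5090.

\bibitem{CDLY} Z. Chen, W. Deng, Z. Luo, Z. Yin, {\it Blow-up of smooth axisymmetric solutions without swirl to the 3D inhomogeneous incompressible Euler equations}, arXiv:2612.33799.

\bibitem{Childress} S. Childress, {\it Growth of anti-parallel vorticity in Euler flows}, Physica D 237 (2008), 1921--1925.

\bibitem{Colliding} {\it Colliding Euler vortex rings and optimal vorticity growth}, preprint, arXiv:2612.10609.

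\bibitem{Ega} K. Egamberganov, {\it Exponential growth of the vorticity maximum in axisymmetric Euler flows without swirl}, arXiv:2612.31209.

\bibitem{FL1} F. Fanelli, X. Liao, {\it The well-posedness issue for an inviscid zero-Mach number system in general Besov spaces}, arXiv:1403.0960.

\bibitem{FL2} F. Fanelli, X. Liao, {\it Analysis of an inviscid zero-Mach number system in endpoint Besov spaces for finite-energy initial data}, arXiv:1403.0964.

\bibitem{FS} E. Feireisl, M. E. Schonbek, {\it On the Oberbeck--Boussinesq approximation on unbounded domains}, in Nonlinear Partial Differential Equations, Abel Symposia 7, Springer, 2012.

\bibitem{Swirl} {\it Finite-time blow-up for axisymmetric Euler equations with swirl}, preprint, arXiv:2612.10322.

\bibitem{HR} T. Hmidi, F. Rousset, {\it Global well-posedness for the Euler--Boussinesq system with axisymmetric data}, J. Funct. Anal. 260 (2011), 745--796.

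\bibitem{Lady} O. A. Ladyzhenskaya, {\it Unique solvability in the large of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry}, Zap. Nauchn. Sem. LOMI 7 (1968), 155--177.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LJ} D. Lim, I.-J. Jeong, {\it On the optimal rate of vortex stretching for axisymmetric Euler flows without swirl}, Arch. Ration. Mech. Anal. 249 (2025).

\bibitem{MZ} C. Miao, X. Zheng, {\it On the global well-posedness for the Boussinesq system with horizontal dissipation}, Comm. Math. Phys. 321 (2013), 33--67.

\bibitem{Nash} J. Nash, {\it Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{OpenAI} OpenAI, {\it Finite time blowup for the Euler equation}, preprint, 2026.

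\bibitem{SWZ} F. Shao, D. Wei, Z. Zhang, {\it Global regularity of axisymmetric Euler equations without swirl in higher dimensions}, Acta Math. Sin. (Engl. Ser.).

\bibitem{Sulaiman} S. Sulaiman, {\it On the global existence for the axisymmetric Euler--Boussinesq system in critical Besov spaces}, arXiv:1203.3719.

\bibitem{UY} M. R. Ukhovskii, V. I. Yudovich, {\it Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. 32 (1968), 52--61.

\end{thebibliography}

\end{document}
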